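\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arcosh}{arcosh}
\newcommand{\Id}{\operatorname{Id}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\calV}{\mathcal V}
\newcommand{\calF}{\mathcal F}
\newcommand{\calK}{\mathcal K}
\newcommand{\calX}{\mathcal X}
\newcommand{\calQ}{\mathcal Q}

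\title[Sharp bounds for generalized eigenvectors]
{Periodic perturbations of unbounded Jacobi matrices: Sharp bounds for generalized eigenvectors on the whole line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine how the constants in the two-sided estimates for generalized eigenvectors of periodically modulated Jacobi matrices grow with the spectral parameter. The result holds for every period, in the regular and in the critical case, and both its main term and the exponent in its error term are optimal. For regularly growing coefficients we also describe the spectral density at infinity, where each open or closed gap of the limiting periodic matrix contributes an oscillating factor.
\end{abstract}

\maketitle

\section{Introduction}
Given $a_n>0$ and $b_n\in\RR$, the Jacobi matrix $A$ is the symmetric tridiagonal matrix with $b_0,b_1,\dots$ on the diagonal and $a_0,a_1,\dots$ next to it. Its \emph{generalized eigenvectors} associated with $\lambda\in\RR$ are the non-zero real solutions of
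\[
a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1}=\lambda u_n,\qquad(n\ge1).
\]
The initial values $p_0=1$, $p_1=(\lambda-b_0)/a_0$ give the orthonormal polynomials $p_n$. Under Carleman's condition
\begin{equation}\label{eq:carl}
\sum_{n=0}^\infty\frac1{a_n}=\infty
\end{equation}
the matrix $A$ is self-adjoint in $\ell^2$, and we denote by $\mu$ the orthogonality measure of $(p_n)$.

This article is about the estimate
\begin{equation}\label{eq:est}
\frac{1}{\calK a_n}(u_0^2+u_1^2)\le u_{n-1}^2+u_n^2\le\frac{\calK}{a_n}(u_0^2+u_1^2),\qquad(n\ge1),
\end{equation}
which, together with \eqref{eq:carl}, excludes subordinate solutions. It goes back to Clark \cite{Cl}. Periodic modulations were introduced by Janas and Naboko \cite{JN}, and \'Swiderski and Trojan \cite{ST1} proved \eqref{eq:est} for them under bounded variation assumptions.

Let us describe the setting. Fix $N\ge1$ and write $\calV_N(x_n)=\sum_n|x_{n+N}-x_n|$. We always assume that
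\begin{equation}\label{eq:H}
\lim_{n\to\infty}a_n=\infty,\qquad \inf_{n\ge1}\frac{a_{n-1}}{a_n}>0,\qquad
\calV_N\Big(\frac{a_{n-1}}{a_n}\Big)+\calV_N\Big(\frac{b_n}{a_n}\Big)<\infty.
\end{equation}
Then $a_{n-1}/a_n-r_n\to0$ and $b_n/a_n-q_n\to0$ for some $N$-periodic sequences $r_n>0$ and $q_n$. Let
\[
\calF=\prod_{j=0}^{N-1}\begin{pmatrix}0&1\\-r_j&-q_j\end{pmatrix}.
\]
We call $A$ \emph{regular} if $(\tr\calF)^2<4\det\calF$, and \emph{critical} if
\[
\calF=\pm\Id\quad\text{and}\quad\calV_N(a_{n-1}-r_na_n)+\calV_N(b_n-q_na_n)<\infty.
\]
The matrices of \cite[Theorem A]{ST1} are the regular ones with $\calV_N(1/a_n)<\infty$, and those of \cite[Theorem B]{ST1} are critical. These two theorems give \eqref{eq:est} on compact sets of $\lambda$, with an unspecified constant.

The theory was later supplemented by a formula for the density \cite{S2}, extended to general critical modulations \cite{S3}, and carried over to the Stolz classes \cite{ST2}. In particular, on compact sets and for $\det\calF=1$, the condition $\calV_N(1/a_n)<\infty$ can be removed by means of \cite{ST2}. All these results are local in $\lambda$. For large $\lambda$ the recurrence has turning points. These have been analysed for $N=1$ and smooth monotone coefficients, see \cite{GBV,Ge}, and see \cite{KLS} for a related problem with bounded coefficients. Under \eqref{eq:H}, however, the turning points may be degenerate and their number may grow with $\lambda$.

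Our aim is to find the size of the best constant. Let $\calK(\lambda)$ be the smallest $\calK$ such that \eqref{eq:est} holds for all generalized eigenvectors associated with $\lambda$. Put
\[
B_n=\sqrt{\frac{a_n}{a_{n-1}}}\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{\lambda-b_n}{a_n}\end{pmatrix},
\qquad X_k=\prod_{n=kN+1}^{kN+N}B_n,
\]
and
\begin{equation}\label{eq:Phi}
\Phi(\lambda)=\sum_{k=0}^\infty\arcosh\max\big\{1,\tfrac12|\tr X_k(\lambda)|\big\}.
\end{equation}
For $N=1$ this is a discrete form of the external field appearing in \cite{Ge}. Finally, let $\nu(x)$ be the smallest $n\ge1$ such that $a_l\ge x$ for all $l\ge n$. The first theorem is proved in Sections \ref{sec:tail}--\ref{sec:lower}.

\begin{mainthm}\label{thm:A}
Let $A$ be regular or critical. There are $C\ge1$ and $\lambda_0\ge0$, with $\lambda_0=0$ in the regular case, for which the following hold.
\begin{enumerate}[(a)]
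\item For every $|\lambda|\ge\lambda_0$, the sum \eqref{eq:Phi} has finitely many non-zero terms, and
\[
\log\calK(\lambda)\le2\Phi(\lambda)+C\nu(C|\lambda|)^{3/4}.
\]
\item For every $R>\lambda_0$,
\[
\frac1R\int_{\lambda_0\le|\lambda|\le R}\big|\log\calK(\lambda)-2\Phi(\lambda)\big|\,d\lambda\le C\nu(CR)^{3/4}.
\]
\item If $|\lambda|\ge\lambda_0$ and $l,n\ge\nu(C|\lambda|)$, then every generalized eigenvector associated with $\lambda$ satisfies
\[
a_n(u_{n-1}^2+u_n^2)\le Ca_l(u_{l-1}^2+u_l^2).
\]
\end{enumerate}
If $(a_{kN}:k\in\NN)$ is non-decreasing, then $3/4$ can be replaced by $2/3$.
\end{mainthm}

No hypothesis has been added to those of \cite{ST1}. For regularly varying $a_{kN}$ of positive index, $\Phi(\lambda)$ is comparable to $\nu(|\lambda|)$, so the error is of lower order and (b) shows that the main term is exact. The exponent in (a) cannot be lowered either.

\begin{mainthm}\label{thm:B}
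There are a regular matrix with $N=1$, $b_n\equiv0$, $\calV_1(1/a_n)<\infty$ and \eqref{eq:carl}, and numbers $\lambda_j\to\infty$, such that for every $C\ge1$ and all large $j$,
\[
\log\calK(\lambda_j)\ge2\Phi(\lambda_j)+\frac{\nu(C\lambda_j)^{3/4}}{\log\log\nu(C\lambda_j)}.
\]
\end{mainthm}

Much more can be said for most $\lambda$ if
\begin{equation}\label{eq:kappa}
\lim_{k\to\infty}k\Big(\frac{a_{(k+1)N}}{a_{kN}}-1\Big)=\kappa\in(0,\infty).
\end{equation}
In this case the limits of $a_{kN+j}/a_{kN}$ and $b_{kN+j}/a_{kN}$ are the entries of a two-sided $N$-periodic Jacobi matrix $\mathfrak A$. Its $N$ spectral bands are separated by $N-1$ gaps, and a gap is \emph{closed} if it reduces to a point. Let $g$ be the number of gaps, open or closed, lying in $(0,\infty)$. Let $\Phi_j$ be the part of \eqref{eq:Phi} in which $\lambda/a_{kN}$ belongs to a small fixed neighbourhood of the $j$th of them. A set $Z$ has \emph{density zero} if $|Z\cap[0,R]|=o(R)$. The next result is deduced in Section \ref{sec:dens} from Theorem \ref{thm:gap}.

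\begin{mainthm}\label{thm:C}
Let $A$ be regular or critical, and assume \eqref{eq:carl} and \eqref{eq:kappa}. There are $C_*>0$, a set $Z$ of density zero, and functions $h_1,\dots,h_g$ with values in the unit disc, such that as $\lambda\to+\infty$ outside $Z$,
\[
\mu'(\lambda)=\frac{C_*+o(1)}{\lambda^2}\,e^{-2\Phi(\lambda)}\prod_{j=1}^g\frac1{|1+h_j(\lambda)|^2},
\qquad |h_j(\lambda)|^2=1-e^{-2\Phi_j(\lambda)}+o(1).
\]
Moreover,
\begin{equation}\label{eq:mom}
\lim_{R\to\infty}\frac1R\int_0^Rh_j(\lambda)^p\,d\lambda=0,\qquad(p=1,2,\dots),
\end{equation}
and for $0<\delta<1$ the set where $|1+h_j|\le\delta$ has upper density at most $4\delta$. For positive $\lambda\notin Z$ and $n\ge\nu(C\lambda)$, the estimate \eqref{eq:est} holds with $\calK=Ce^{2\Phi(\lambda)}$.
\end{mainthm}

Replacing $b_n$ by $-b_n$ gives the behaviour at $-\infty$. Closed gaps have to be allowed, because in \cite[Theorem B]{ST1} all gaps are closed. We do not obtain a closed formula for the arguments of $h_j$. In Section \ref{sec:app} we show that $-\log\mu'\sim2\Phi$ holds without an exceptional set exactly when $\mathfrak A$ has no open gap in $(0,\infty)$.

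To prove Theorem \ref{thm:A} we avoid the turning points altogether, by adding to each diagonal entry an imaginary number adapted to the distance from the nearest band edge. Part (c) uses a second order correction in the spirit of \cite{Sto,ST2}. Theorem \ref{thm:C} follows the pattern of adiabatic theory for periodic operators (see \cite{BD}), with the Airy and Landau--Zener \cite{Ze} equations as local models. Bounded variation is too weak for the usual error estimates. We replace them by the Marcinkiewicz integral \cite[Chapter I]{St} and a local form of the positivity argument of Deift and Killip \cite{DK}, which was applied to variation conditions by Denisov \cite{De}.

Section \ref{sec:pre} collects facts about periodic transfer matrices. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:unif} and Theorem \ref{thm:C} in Section \ref{sec:dens}. Section \ref{sec:app} is devoted to applications.

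\subsection*{Notation}
We write $\NN=\{0,1,\dots\}$. In matrix products, larger indices stand to the left. Positive constants $c,C$ depend only on the sequences $a$ and $b$, and $x\asymp y$ means $cy\le x\le Cy$.

\section{Preliminaries}\label{sec:pre}
The matrices $B_n$ have determinant one, and the vectors $v_n=\sqrt{a_{n-1}}(u_{n-1},u_n)^t$ satisfy $v_{n+1}=B_nv_n$. We put $V_k=v_{kN+1}$ and $T_k=X_{k-1}\cdots X_0$, so that $V_k=T_kV_0$.

For $P=(\rho_j,\beta_j)_{j=1}^N$ with $\rho_j>0$, let $\tau_j=(\rho_1^2\cdots\rho_{j-1}^2\rho_j)^{-1}$ and
\[
\calX(P,s)=\prod_{j=1}^N\begin{pmatrix}0&\rho_j\\-\rho_j^{-1}&\tau_js-\beta_j\end{pmatrix}.
\]
Then $X_k=\calX(P_k,s_k)$, where
\[
P_k=\bigg(\sqrt{\frac{a_n}{a_{n-1}}},\frac{b_n}{\sqrt{a_{n-1}a_n}}\bigg)_{n=kN+1}^{kN+N},\qquad s_k=\frac\lambda{a_{kN}}.
\]
By \eqref{eq:H}, the numbers $\omega_k=|P_{k+1}-P_k|$ are summable, so $P_k$ tends to some $P_\infty$. From now on $P$ ranges over a compact box containing all $P_k$. The number $\ell_k=a_{kN}/a_{(k+1)N}-1$ is a smooth function of $P_k$, and
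\[
s_{k+1}-s_k=\ell_ks_k,\qquad|\ell_{k+1}-\ell_k|\le C\omega_k,\qquad 1+\ell_k\asymp1.
\]

Let $t=\frac12\tr\calX$, and let $\gamma(P,s)$ be the logarithm of the spectral radius of $\calX(P,s)$. Thus $\Phi=\sum_k\gamma_k$, where $\gamma_k=\gamma(P_k,s_k)$. The matrix $\calX$ is a monodromy matrix of the periodic equation
\[
\rho_jy_{j+1}+\rho_{j-1}y_{j-1}+\rho_j\beta_jy_j=s\rho_j\tau_jy_j.
\]
After rescaling $y_j$, this is the eigenvalue equation of a periodic Jacobi matrix $\mathfrak A(P)$. Under \eqref{eq:kappa} we have $\mathfrak A(P_\infty)=\mathfrak A$.

We use the following facts from Floquet theory \cite[Chapter 7]{Te}. The zeros $E_1(P)\le\dots\le E_{2N}(P)$ of $t^2-1$ are the periodic and antiperiodic eigenvalues, so they are Lipschitz functions of $P$. The bands $[E_{2j-1},E_{2j}]$ are non-degenerate, and $|t|<1$ exactly in their interiors. The equality $\calX=\pm\Id$ holds exactly at the closed gaps.

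For $v\in\mathbb C^2$ let $\calQ(v)=\Im(\bar v_1v_2)$.

\begin{lemma}\label{lem:herg}
Let $\Im s>0$. Then
\begin{equation}\label{eq:Q}
\calQ(\calX v)\ge\calQ(v)+c\Im s\,\big(|v_2|^2+|(\calX v)_1|^2\big).
\end{equation}
The matrix $\calX$ has eigenvalues $\zeta^{\pm1}$, $|\zeta|>1$, with eigenvectors $(1,m^\pm)^t$, where $\pm\Im m^\pm>0$ and $|m^-|\le C/\Im s$. Moreover,
\begin{equation}\label{eq:dm}
|dm^-|\le\begin{cases}C\dfrac{|\Im m^-|}{\Im s}\,(|dP|+|ds|)&\text{for $s$ in a bounded set},\\[2mm]
C(|dP|+|s|^{-2}|ds|)&\text{for large }|s|.\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
The $j$th factor of $\calX$ increases $\calQ(v)$ by $\rho_j\tau_j\Im s\,|v_2|^2$. Keeping the contributions of the first and the last factor gives \eqref{eq:Q}. If $\calX v=\xi v$ and $v\ne0$, then
\[
(|\xi|^2-1)\calQ(v)\ge c\Im s\,(|v_2|^2+|\xi v_1|^2)>0.
\]
This proves the claims about $\zeta$ and $m^\pm$. For bounded $s$ it also gives
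\[
(1-|\zeta|^{-2})|\Im m^-|\ge c\Im s\,(1+|m^-|^2).
\]
Differentiating $\det(\psi,\calX\psi)=0$, where $\psi=(1,m^-)^t$, we get
\[
(\zeta-\zeta^{-1})\,dm^-=-\det(\psi,(d\calX)\psi),
\]
and the first case of \eqref{eq:dm} follows. Finally, $s^{-N}\calX$ is a polynomial in $1/s$ with constant term $\diag(0,\tau_1\cdots\tau_N)$. Hence $m^-$ is smooth in $(P,1/s)$ for large $|s|$.
\end{proof}

At a closed gap, \eqref{eq:Q} shows that the form $\det(v,\partial_s\calX v)$ is definite on $\RR^2$. So there the traceless matrix $\partial_s\calX$ has non-real eigenvalues.

The functions $\zeta$ and $m^\pm$ continue analytically across the interior of each band. There we use the \emph{frame}
\[
F=\Big(\frac{m^+-m^-}{i}\Big)^{-1/2}\begin{pmatrix}1&1\\m^+&m^-\end{pmatrix},\qquad F_k=F(P_k,s_k).
\]
For real $s$ its columns are complex conjugate, and $\calQ(Fy)=\frac12(|y_1|^2-|y_2|^2)$. A real vector $V_k$ equals $F_k(y_k,\bar y_k)^t$, and we call $y_k$ its \emph{amplitude}. A real matrix of determinant one, written in two such frames, has the form
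\begin{equation}\label{eq:su}
\begin{pmatrix}\mathfrak a&\mathfrak b\\\bar{\mathfrak b}&\bar{\mathfrak a}\end{pmatrix},\qquad|\mathfrak a|^2-|\mathfrak b|^2=1.
\end{equation}

For real $\lambda$, let $\mathcal L_n$ be the polygonal line through the points $(P_k,s_k)$, $0\le k\le n$. The next lemma compensates for the lack of monotonicity of $a_{kN}$.

\begin{lemma}\label{lem:var}
Let $\phi_\delta(x)=\min\{\delta^{-1},|x|^{-1/2},|x|^{-2}\}$, where $0<\delta\le1$, and let $E$ be one of the functions $0,E_1,\dots,E_{2N}$. For all $\lambda\in\RR$ and $n\ge1$,
\[
\int_{\mathcal L_n}\phi_\delta(s-E(P))\,|ds|\le C(\sqrt n+\delta^{-1}).
\]
If $a_{kN}$ is monotone, the term $\sqrt n$ can be omitted.
\end{lemma}
\begin{proof}
We may assume $\lambda\ne0$. Split $\{0,\dots,n-1\}$ into maximal intervals $I$ on which $\ell_k\le0$ throughout or $\ell_k>0$ throughout. On the corresponding part of $\mathcal L_n$, the variable $s$ moves monotonically from some $s'$ to some $s''$. Let $E'$ be the initial value of $E$. Writing $ds=d(s-E)+dE$, we bound the integral over this part by
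\[
\bigg|\int_{s'}^{s''}\phi_\delta(s-E')\,ds\bigg|+\frac C\delta\sum_{k\in I}\omega_k
\le C\min\Big\{1,\Big|\log\frac{s''}{s'}\Big|^{1/2}\Big\}+\frac C\delta\sum_{k\in I}\omega_k.
\]
This suffices if there is only one interval. Otherwise, let $w_I$ be the variation of $\ell_k$ over $I$ and its neighbouring indices. As $\ell_k$ changes sign or vanishes there, $|\ell_k|\le w_I$ on $I$. Thus $|\log(s''/s')|\le C|I|w_I$. Since $\sum_Iw_I\le C$, the Cauchy--Schwarz inequality gives $\sum_I(|I|w_I)^{1/2}\le C\sqrt n$.
\end{proof}

\section{Uniform estimates}\label{sec:unif}

\subsection{The oscillatory range}\label{sec:tail}
We treat the regular and the critical case together. In the regular case $\calX(P_\infty,0)$ is conjugate to a multiple of $\calF$, so it has non-real eigenvalues. We then put $\pi_k=P_k$ and $\pi^\circ=P_\infty$.

In the critical case the sequence $a_{kN}(P_k-P_\infty)$ has bounded variation, and we put $\pi_k=a_{kN}(P_k-P_\infty)/\lambda$ and $\pi^\circ=0$. Then $P_k=P_\infty+s_k\pi_k$ and
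\[
\calX(P_\infty+s\pi,s)=\pm\big(\Id+s\mathcal R(\pi,s)\big),
\]
where $\mathcal R$ is analytic and $\mathcal R(0,0)=\pm\partial_s\calX(P_\infty,0)$ has non-real eigenvalues.

In both cases $m^\pm$, $F$, $F^{-1}$ and $s/(1-\zeta^2)$ are analytic functions of $(\pi,s)$ near $(\pi^\circ,0)$, and $\pm\Im m^\pm\ge c$ there. We fix $\epsilon_0>0$, $k_*\ge1$ and $\lambda_0$ so that $(\pi_k,s_k)$ lies in a small ball about $(\pi^\circ,0)$ whenever $k\ge k_*$, $|s_k|\le\epsilon_0$ and $|\lambda|\ge\lambda_0$. Here $\lambda$ may be complex. We take $\lambda_0=0$ in the regular case and $\lambda_0\ge1$ in the critical one.

\begin{proposition}\label{prop:tail}
Let $\lambda$ be real, $|\lambda|\ge\lambda_0$ and $l\ge k_*$. Suppose that $|s_k|\le\epsilon_0$ for all $k\ge l$. Then for $n\ge l$ we have $\gamma_n=0$, $|y_n|\asymp\|V_n\|$ and
\[
\Big|\log\frac{|y_n|}{|y_l|}\Big|\le C\sup_{k\ge l}|\ell_k|+C\sum_{k\ge l}\big(\omega_k+|\pi_{k+1}-\pi_k|\big).
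\]
\end{proposition}
\begin{proof}
Only the last claim needs a proof. Put $\sigma_k=|\pi_{k+1}-\pi_k|+|\ell_ks_k|$ and $f_k=\bar y_k/y_k$. The matrix $F_{k+1}^{-1}F_k=\Id+O(\sigma_k)$ has the form \eqref{eq:su}, and $y_{k+1}=\mathfrak a_k\zeta_ky_k+\mathfrak b_k\zeta_k^{-1}\bar y_k$ with $|\zeta_k|=1$. Therefore
\[
\log\frac{|y_{k+1}|}{|y_k|}=\Re(\mathfrak b_k\zeta_k^{-2}f_k)+O(\sigma_k^2),\qquad f_{k+1}=\zeta_k^{-2}f_k+O(\sigma_k).
\]
By Taylor's formula and the analyticity of $s/(1-\zeta^2)$, there is a smooth function $H$ such that, with $H_k=\ell_kH(\pi_k,s_k)$,
\[
\mathfrak b_k=(1-\zeta_k^2)H_k+O\big(|\pi_{k+1}-\pi_k|+\sigma_k^2\big).
\]
Hence
\[
\log\frac{|y_{k+1}|}{|y_k|}=\Re(H_{k+1}f_{k+1}-H_kf_k)+O\big(\omega_k+|\pi_{k+1}-\pi_k|+\ell_k^2|s_k|\big).
\]
The first term telescopes. Since $\ell_k^2|s_k|=\ell_k(|s_{k+1}|-|s_k|)$, summation by parts gives the required bound for the sum of the errors.
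\end{proof}

The following formula is a version of those in \cite{S2,ST2}.

\begin{corollary}\label{cor:dens}
Assume \eqref{eq:carl}, and let $y_k$ be the amplitude of $(p_n)$. Then $\mu$ is absolutely continuous on $|\lambda|>\lambda_0$, and $1/\mu'=2\pi\lim_k|y_k|^2$ there.
\end{corollary}
\begin{proof}
By \eqref{eq:carl} and $a_n\to\infty$, the limit of $\ell_k$ is zero. So $|y_k|$ has a positive limit, locally uniformly in $\lambda$. For $\Im\lambda>0$ let $u$ be the solution whose vector $V_k$ is proportional to $(1,m^-(P_k,s_k))^t$, normalized by $(b_0-\lambda)u_0+a_0u_1=1$. Put $M_k(\lambda)=u_0$. Green's formula reads
\[
\calQ(V_k)=-\Im M_k+\Im\lambda\sum_{n\le kN}|u_n|^2.
\]
As $\calQ(V_k)<0$, the value $M_k(\lambda)$ lies in the Weyl disc \cite[Chapter 2]{Te}. Thus the Herglotz functions $M_k$ converge to the Stieltjes transform of $\mu$, and their measures converge vaguely to $\mu$. For large $k$, the function $M_k$ extends continuously to any given compact subset of $\{|\lambda|>\lambda_0\}\cap\RR$. The Wronskian of $u$ and $(p_n)$ has modulus one, so there $\Im M_k=1/(2|y_k|^2)$. The claim follows.
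\end{proof}

\subsection{The upper bound}
The next theorem requires only \eqref{eq:H}.

\begin{theorem}\label{thm:up}
For all $\lambda\in\RR$ and $0\le l<n$,
\[
\log\|X_{n-1}\cdots X_l\|\le\sum_{k=l}^{n-1}\gamma_k+Cn^{3/4}.
\]
If $a_{kN}$ is monotone, $3/4$ can be replaced by $2/3$.
\end{theorem}

We start with an inequality at complex energies. Let $\Im z_k>0$, $V_0\ne0$, $\calQ(V_0)\ge0$ and $V_{k+1}=\calX(P_k,z_k)V_k$. Put
\[
m_k=m^-(P_k,z_k),\qquad W_k=(V_k)_2-m_k(V_k)_1.
\]
The vector $v=V_{k+1}$ satisfies $v_2-m_kv_1=\zeta(P_k,z_k)W_k$. By \eqref{eq:Q},
\begin{equation}\label{eq:sep}
|v_2-mv_1|\ge(|\Im m|+c\Im z_k)|v_1|,\qquad(\Im m<0).
\end{equation}
Consequently, along any path from $m_k$ to $m_{k+1}$ in the lower half-plane,
\begin{equation}\label{eq:W}
\Big|\log\frac{|W_{k+1}|}{|W_k|}-\gamma(P_k,z_k)\Big|\le\int\frac{|dm|}{|\Im m|+c\Im z_k}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:up}]
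The constants below are unchanged if the sequence $(P_k)$ is shifted, so we take $l=0$. Let $d(P,s)=\min_j|s-E_j(P)|$. For $0<\delta\le1$ and real $s$ put
\[
\eta(P,s)=\delta\sqrt{\min\{d(P,s),1\}+\delta^2},\qquad z_k=s_k+i\eta(P_k,s_k).
\]
Then $\eta\ge\delta^2$. Moreover, $\eta$ is Lipschitz uniformly in $\delta$, and it is constant for large $|s|$. Let $\tilde T_n=\prod_{k=0}^{n-1}\calX(P_k,z_k)$.

Up to a factor independent of the $z_k$, each entry of $\tilde T_n$ is a tridiagonal determinant $\det(H+iD)$, where $H$ is real symmetric and $D$ is positive diagonal. The same entry of $T_n$ is obtained by putting $D=0$. Diagonalizing $D^{-1/2}HD^{-1/2}$ shows that $|\det H|\le|\det(H+iD)|$. So it is enough to bound $V_n=\tilde T_nV_0$ for real unit vectors $V_0$.

First we estimate the change of $\gamma$. In the upper half-plane $|\nabla_s\gamma|=|\partial_st|\,|t^2-1|^{-1/2}$. One of the numbers $|t\pm1|$ is at least $1$, and $|\partial_st|/|t\pm1|\le N/d$ for both signs. Hence $|\nabla_s\gamma|\le Cd^{-1/2}$ for bounded $s$. This remains true for large $|s|$, where $|\nabla_s\gamma|\le C/|s|$. Integrating vertically,
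\[
\gamma(P_k,z_k)-\gamma_k\le\frac{C\eta}{\sqrt{d+\eta}}\le C\delta.
\]

Next we apply \eqref{eq:W} along the path $m^-(P,s+i\eta(P,s))$, $(P,s)\in\mathcal L_n$. Since $|s_{k+1}|\asymp|s_k|$, each segment of $\mathcal L_n$ is covered by one case of \eqref{eq:dm}. Thus the right-hand sides of \eqref{eq:W} add up to at most
\[
C\int_{\mathcal L_n}\frac1\eta\Big(|dP|+\frac{|ds|}{1+s^2}\Big)
\le\frac C{\delta^2}+\frac C\delta\sum_{j=1}^{2N}\int_{\mathcal L_n}\phi_\delta(s-E_j(P))\,|ds|
\le C\Big(\frac1{\delta^2}+\frac{\sqrt n}\delta\Big),
\]
by Lemma \ref{lem:var}. Finally, Lemma \ref{lem:herg} and \eqref{eq:sep} give $|W_0|\le C\delta^{-2}$ and $\|V_n\|\le C\delta^{-4}|W_n|$. Altogether,
\[
\log\|T_n\|\le\sum_{k<n}\gamma_k+C\Big(n\delta+\frac{\sqrt n}\delta+\frac1{\delta^2}\Big).
\]
We take $\delta=n^{-1/4}$. In the monotone case the middle term is absent, and we take $\delta=n^{-1/3}$.
\end{proof}

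\subsection{Proof of Theorem \ref{thm:A}}\label{sec:lower}
Given $R\ge0$, let $n$ be the least integer such that $n\ge k_*$ and $nN\ge\nu(R/\epsilon_0)$. For $\lambda_0\le|\lambda|\le R$, Proposition \ref{prop:tail} applies with $l=n$. In particular $\Phi=\sum_{k<n}\gamma_k$, and Theorem \ref{thm:up} gives
\[
\log\|T_l\|\le\sum_{k<l}\gamma_k+Cn^{3/4}\qquad\text{for all }l.
\]
An incomplete period $B_{kN+j}\cdots B_{kN+1}$ has norm at most $C(1+|s_k|)^N\le Ce^{\gamma_k}$. A $2\times2$ matrix of determinant one has the same norm as its inverse. Taking $R=|\lambda|$ proves (a). Part (c) follows from Proposition \ref{prop:tail}, because only a bounded number of bounded matrices $B_j$ is not covered by it.

For bounded $R$, part (b) follows from (a), so let $R$ be large. Let $V_n(z)=T_n(z)(0,1)^t$ and
\[
U(z)=\log\big|(V_n)_2+i(V_n)_1\big|-\sum_{k<n}\gamma(P_k,z/a_{kN}),\qquad(\Im z\ge0).
\]
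We have $|v_2+iv_1|^2=\|v\|^2+2\calQ(v)$ and $\calQ(V_n)\ge0$. Hence $U$ is harmonic in the upper half-plane and continuous up to $\RR$. It is bounded, since both terms are $nN\log|z|+O(1)$ at infinity. By Theorem \ref{thm:up}, $U\le Cn^{3/4}$ on $\RR$.

To estimate $U(iR)$ we use \eqref{eq:W} with $z_k=iR/a_{kN}$. If $|z_k|$ and $|z_{k+1}|$ are at most $\epsilon_0$, then $k\ge k_*$, and we use the analyticity of $m^-$ in $(\pi,s)$. Otherwise we use \eqref{eq:dm}. In either case the right-hand side of \eqref{eq:W} is at most
\[
C\Big(\omega_k+|\pi_{k+1}-\pi_k|+\big|\arctan|z_{k+1}|-\arctan|z_k|\big|\Big).
\]
By Lemma \ref{lem:var} with $\delta=1$ and $E=0$, the sum over $k<n$ is $O(\sqrt n)$. As $W_0=1$ and $|W_n|\le C\|V_n\|$, we obtain $U(iR)\ge-C\sqrt n$. The Poisson formula for the non-negative function $Cn^{3/4}-U$ now gives
\[
\frac1R\int_{-R}^R|U(\lambda)|\,d\lambda\le Cn^{3/4}.
\]
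For $\lambda_0\le|\lambda|\le R$ we have $\log\calK-2\Phi\ge2U-C$, which together with (a) proves (b). The monotone case is identical. \qed

\subsection{Proof of Theorem \ref{thm:B}}
Choose a smooth $1$-periodic function $\chi\ge0$, vanishing near the integers, such that the monodromy matrix of $y''+2\chi y=0$ has spectral radius greater than $2$. This is possible, because its trace tends to $-3$ when $2\chi$ approaches a point mass of weight $5$ at $1/2$.

Let $M_j=2^{2^j}$, $K_j=\lfloor M_j^3/j^2\rfloor$ and $a_0=M_0$. At the $j$th stage, $a_n$ first grows geometrically from $M_{j-1}$ to $a_{n_j}=M_j$ in $\lceil j^2\log M_j\rceil$ steps. Then we set
\[
a_{n_j+l}=M_j\exp\big(M_j^{-2}\chi(l/M_j)\big),\qquad(0\le l\le K_jM_j).
\]
This plateau contributes $O(K_jM_j^{-3})=O(j^{-2})$ to both $\calV_1(a_{n-1}/a_n)$ and $\calV_1(1/a_n)$. On the geometric part $\log(a_n/a_{n-1})\asymp j^{-2}$. So all the hypotheses hold.

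Let $\lambda_j=2M_j$. Only the indices $n\le n_j$ contribute to $\Phi(\lambda_j)$, and $n_j\le CM_j^2$. Thus
\[
\Phi(\lambda_j)\le CM_j^2\log M_j,\qquad\nu(C\lambda_j)\sim M_j^4/j^2.
\]
On the plateau the recurrence reads
\[
a_n(u_{n+1}-u_n)-a_{n-1}(u_n-u_{n-1})=-(a_n+a_{n-1}-2M_j)u_n.
\]
This is an Euler scheme with step $1/M_j$ for $y''+2\chi y=0$. For large $j$, the transfer matrix over one period therefore has spectral radius at least $2$. The matrix over the whole plateau has norm at least $2^{K_j}$ and equals $T_lT_{l'}^{-1}$ for some $l,l'$. Hence
\[
\log\calK(\lambda_j)\ge cK_j\ge cj^{-1/2}\nu(C\lambda_j)^{3/4}.
\]
Since $\Phi(\lambda_j)=o(K_j)$ and $j\asymp\log\log\nu(C\lambda_j)$, the theorem follows. \qed

\begin{remark}
Taking instead $K_j=\lfloor M_j^2/j^2\rfloor$, with $a_{n_j+l}=M_j$ and $b_{n_j+l}=2M_j^{-1}\chi(l/M_j)$ on the plateaus, the same proof shows that the exponent $2/3$ is optimal for monotone $a_n$.
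\end{remark}

\section{Asymptotics of the density}\label{sec:dens}
We now assume the hypotheses of Theorem \ref{thm:C}. Thus $k\ell_k\to-\kappa$, and $a_{kN}$ is eventually increasing and regularly varying.

Number the positive gaps of $\mathfrak A$ from right to left by $1,\dots,g$, and call the half-line to the right of the spectrum gap $0$. Choose $\varsigma_j>0$ inside the band just to the left of gap $j$, with $\varsigma_g<\epsilon_0/2$. Choose $0<\vartheta<1$ so that each $(1+\vartheta)\varsigma_j$ is inside the same band as $\varsigma_j$. We consider $\lambda$ in or near $I_R=[R,(1+\vartheta)R]$, and $o(1)$ refers to $R\to\infty$. Let $k_j$ be the first index with $R/a_{kN}\le\varsigma_j$, and put $k_{-1}=0$ and $n=k_g$. Whenever $s_k\asymp1$, we have
\begin{equation}\label{eq:speed}
k\asymp n,\qquad P_k=P_\infty+o(1),\qquad s_k-s_{k+1}=(\kappa+o(1))s_k/k.
\end{equation}

\subsection{Frames near a gap}
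Fix $j$, and let $E^-(P)\le E^+(P)$ be the ends of the corresponding gap of $\mathfrak A(P)$. We take $P$ close to $P_\infty$, and $s$ in a small neighbourhood of $[\varsigma_j,(1+\vartheta)\varsigma_{j-1}]$. Let $d\le d'$ be the distances from $s$ to $E^\pm(P)$. For $j=0$ there is only the end $E^-$; we then put $d'=1$ and take for $\varsigma_{-1}$ a large constant $S$.

Let $Y=\calX-t\Id$ and $\sym Y=\frac12(Y+Y^t)$. If gap $j$ of $\mathfrak A$ is a single point $E$, we change the basis of $\RR^2$ by a fixed matrix of determinant one so that
\begin{equation}\label{eq:anti}
\partial_s\sym Y(P_\infty,E)=0.
\end{equation}
This is possible because $\partial_sY(P_\infty,E)$ has non-real eigenvalues. In all cases write
\[
Y=O_\psi\begin{pmatrix}0&w-x\\w+x&0\end{pmatrix}O_\psi^{-1},\qquad w=\|\sym Y\|,\qquad\varkappa=\Big|\frac{w-x}{w+x}\Big|^{1/4},
\]
where $O_\psi$ is the rotation by an angle $\psi$. Then $w^2-x^2=t^2-1$, and
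\begin{equation}\label{eq:dd}
\big|w-|x|\big|\asymp d,\qquad w+|x|\asymp d'.
\end{equation}
Indeed, for an open gap or gap $0$, $Y$ does not vanish and the zeros of $t^2-1$ are simple. Near a closed gap, \eqref{eq:anti} shows that $x\pm w$ are bi-Lipschitz in $s$, and their zeros are the ends of the gap.

In a band, the columns of $F$ are $2^{-1/2}O_\psi(\varkappa,\pm i/\varkappa)^t$ up to factors of modulus one. In the gap we \emph{define} $F$ to have the columns $2^{-1/2}O_\psi(\varkappa,\pm1/\varkappa)^t$, with $\psi$ chosen continuously. They are eigenvectors of $\calX$, and we put first the one whose eigenvalue $\zeta$ has $|\zeta|>1$. In both regions $\|F\|^2\asymp\sqrt{d'/d}$.

Since $|d\psi|\le C\|d\sym Y\|/w$, differentiation shows that in the gap $\|F^{-1}dF\|\le C(|dP|+|ds|)/d$. The diagonal entries of $F^{-1}dF$ are $\mathcal A$ and $-\mathcal A$, where
\begin{equation}\label{eq:berry}
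\mathcal A=\pm\tfrac12(\varkappa^2-\varkappa^{-2})\,d\psi,\qquad|\mathcal A|\le C\frac{\|d\sym Y\|}{\sqrt{d\,d'}}.
\end{equation}
For $j=0$ and $s\ge S$ we use the same definition, for all $P$. There $F$ is smooth in $(P,1/s)$, and at $1/s=0$ its columns are $\pm(0,1)^t$ and $\pm(1,0)^t$.

\begin{lemma}\label{lem:frame}
Let $s$ be inside a band of $\mathfrak A(P)$. Then $F$ is analytic in the complex ball of radius $cd$ about $(P,s)$, and for any two points $\xi,\xi'$ of this ball,
\[
F(\xi)^{-1}F(\xi')=\Id+O(|\xi-\xi'|/d).
\]
At the points $(P,s+i\eta)$ with $0\le\eta\le cd$, we have $\gamma\ge c\eta\sqrt{d'/d}$ and
\begin{equation}\label{eq:cone}
|y_2|\le\tfrac12|y_1|\ \Longrightarrow\ \calQ(Fy)\ge0\ \Longrightarrow\ |y_2|\le2|y_1|.
\end{equation}
\end{lemma}
\begin{proof}
In the frame $F(P,s)$, the matrix $\calX(P,s)$ is diagonal, and the distance between its eigenvalues is $\asymp\sqrt{d\,d'}$. Within the ball, $\calX$ changes in this frame by $O(cd\|F\|^2)=O(c\sqrt{d\,d'})$. For small $c$ the eigendirections thus stay close to the coordinate axes. Equivalently, $m^\pm$ change by a small multiple of $\Im m^+(P,s)$. So $F(P,s)^{-1}F$ is analytic and close to $\Id$. This implies \eqref{eq:cone}, and Cauchy's estimate on a smaller ball gives the first claim. The bound for $\gamma$ is \eqref{eq:Q} applied to the first column of $F$.
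\end{proof}

With $\Gamma_k=F_{k+1}^{-1}F_k$, we put
\[
G(l,l')=F_{l'}^{-1}X_{l'-1}\cdots X_lF_l=\prod_{k=l}^{l'-1}\Gamma_k\diag(\zeta_k,\zeta_k^{-1}).
\]
The second expression is used only away from the band edges. Consider a range of indices where Lemma \ref{lem:frame} applies, $\Im\lambda\ge0$, and $\Gamma_k=\Id+O(\sigma_k)$ with $\sigma_k$ small. If a non-zero solution has $\calQ(V_k)\ge0$, then by \eqref{eq:cone} the ratio $f_k$ of the second to the first coordinate of $F_k^{-1}V_k$ satisfies
\begin{equation}\label{eq:ric}
|f_k|\le2,\qquad f_{k+1}=\zeta_k^{-2}f_k+O(\sigma_k).
\end{equation}

\subsection{Good indices}
Let $\epsilon^2=n^{-1}+\sum_{k\ge\sqrt n}\omega_k$, so that $\epsilon=o(1)$. For a set $I$ of integers, let $\omega(I)$ be the sum of $\omega_k$ over $k\in I$ with $k\ge\sqrt n$.

\begin{lemma}\label{lem:good}
All integers $l$, with at most $C\epsilon n$ exceptions, satisfy
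\begin{align}
\omega([l-r,l+r])&\le\epsilon r/n\quad\text{for all }r\ge1,\label{eq:G1}\\
\sum_{p\ge1}\Big(\frac n{Lp^2}\,\omega\big(\{k:Lp^2\le|k-l|<L(p+1)^2\}\big)\Big)^2&\le C\epsilon^2\quad\text{for all }L\ge1.\label{eq:G2}
\end{align}
\end{lemma}
\begin{proof}
All sums are over $k\ge\sqrt n$. By the Hardy--Littlewood inequality, the set $\mathcal G$ where \eqref{eq:G1} holds omits at most $C\epsilon n$ integers. The Marcinkiewicz sum
\[
\mathcal M(l)=\sum_{k\ne l}\omega_k\frac{\dist(k,\mathcal G)}{|k-l|^2}
\]
satisfies $\sum_{l\in\mathcal G}\mathcal M(l)\le4\epsilon^2$. So $\mathcal M(l)\le\epsilon/n$ for all but $4\epsilon n$ points $l\in\mathcal G$. Fix such a point.

The $p$th set in \eqref{eq:G2} consists of two intervals $I$ of length at most $3Lp$. For $k\in I$, we apply \eqref{eq:G1} at the point of $\mathcal G$ nearest to $k$, and get $\omega(I)\le\epsilon(3Lp+\dist(k,\mathcal G))/n$. Hence the sum in \eqref{eq:G2} is at most
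\[
C\epsilon n\sum_{|k-l|\ge L}\omega_k\frac{L^{1/2}}{|k-l|^{3/2}}+C\epsilon n\mathcal M(l).
\]
The first term is $O(\epsilon^2)$ by \eqref{eq:G1} and a dyadic decomposition, and the second is $O(\epsilon^2)$ by the choice of $l$.
\end{proof}

Let $k^\pm=k^\pm(\lambda)$ be the first index with $s_k\le E^\pm(P_k)$. We call $\lambda\in I_R$ \emph{good} if these indices satisfy \eqref{eq:G1} and \eqref{eq:G2}. The set where $k^\pm=l$ lies between $a_{(l-1)N}E^\pm(P_{l-1})$ and $a_{lN}E^\pm(P_l)$, so its measure is at most $CR(n^{-1}+\omega_{l-1})$. Thus the points which are not good have measure $O(\epsilon R)$.

\subsection{Passage through a gap}
Let $\Phi_0$ be the part of $\Phi$ coming from gap $0$. For large $R$ we have $\Phi=\Phi_0+\dots+\Phi_g$, where $\Phi_j=\sum_{k_{j-1}\le k<k_j}\gamma_k$.

\begin{theorem}\label{thm:gap}
There are $C_0,\dots,C_g>0$, with $C_j=1$ if gap $j$ is closed, such that outside a subset of $I_R$ of measure $o(R)$,
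\[
|G(k_{j-1},k_j)_{11}|=(C_j+o(1))e^{\Phi_j},\quad(0\le j\le g),\qquad G(0,k_0)_{12}=o(e^{\Phi_0}).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: localization.} Fix $j$ and a good point $\lambda_*$. From now on $k^\pm=k^\pm(\lambda_*)$. Put $\Lambda=k^--k^+$, or $\Lambda=n$ if $j=0$, and
\[
L=\min\{n^{1/2},(n^2/\Lambda)^{1/3}\},\qquad J=\{\lambda:|\lambda-\lambda_*|\le RL/n\}.
\]
Then $L^3(L+\Lambda)\asymp n^2$. The good points can be covered by intervals $J$ with bounded overlap. So it is enough to prove the assertion outside a subset of $J$ of measure $o(|J|)$, uniformly in $\lambda_*$. Passing to subsequences, we may assume that either $\Lambda/\sqrt n\to\infty$ (the \emph{wide} case) or $\Lambda/\sqrt n$ is bounded (the \emph{narrow} case). The latter occurs only for closed gaps.

Let $M$ be a large number, which will tend to infinity after $R$. Constants do not depend on $M$. Let $\Delta_k=\min_\pm|k-k^\pm|$. We cut $[k_{j-1},k_j]$ into \emph{transition zones}, where $\Delta_k\le ML$, and the remaining intervals. By \eqref{eq:speed} and \eqref{eq:G1}, for $|\lambda-\lambda_*|\le2RL/n$ each remaining interval lies in a band or in the gap, and on it
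\[
d\asymp\frac{\Delta_k}n,\qquad d'\asymp\frac{\Delta_k+\Lambda}n,\qquad\Gamma_k=\Id+O(\sigma_k),\qquad\sigma_k=\frac{1+n\omega_k}{\Delta_k}=o(1).
\]
The indices with $s_k\ge S$, which occur for $j=0$, are dealt with in Step 3.

On one such interval put $e_{lk}=\exp\big(-c\eta\sum_{l<r<k}(L\Delta_r)^{-1/2}\big)$, where $0<\eta\le1$ and $l\le k$. We claim that for large $R$,
\begin{equation}\label{eq:sums}
\sum_k\sum_{l\le k}\sigma_l\sigma_ke_{lk}\le\frac C{\eta M^{1/2}},\qquad
\sup_k\sum_{l\le k}\sigma_le_{lk}+\sup_l\sum_{k\ge l}\sigma_ke_{lk}\le\frac C{\eta M^{1/4}}.
\end{equation}
Let $\Sigma_p$ be the sum of $\sigma_k$ over the cell $Lp^2\le\Delta_k<L(p+1)^2$. The terms $1/\Delta_k$ contribute $O(1/p)$, and only $p\ge\sqrt M-1$ occur. So \eqref{eq:G2} gives $\sum_p\Sigma_p^2\le CM^{-1/2}$. If $l$ and $k$ lie in the cells $p$ and $p'$, then $e_{lk}\le Ce^{-c\eta|p-p'|}$, because $|\Delta_{r+1}-\Delta_r|\le1$. Now \eqref{eq:sums} follows from Young's inequality. In particular $\sum_k\sigma_k^2\le CM^{-1/2}$.

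\emph{Step 2: an interval $[l,l']$ in a band.} Let $\lambda=\lambda_*+(\tau+i\eta)RL/n$, where $|\tau|\le2$ and $0\le\eta\le1$. Since $M$ is large, Lemma \ref{lem:frame} applies. It shows that $\Gamma_k=\Id+O(\sigma_k)$ still holds, and that
\[
\gamma_k\ge c\eta\frac Ln\sqrt{\frac{L+\Lambda}{\Delta_k}}\ge\frac{c\eta}{\sqrt{L\Delta_k}}.
\]
The solution with $V_l=F_l(1,0)^t$ has $\calQ(V_k)\ge0$ for $k\ge l$. So \eqref{eq:ric} gives $|f_k|\le C\sum_{l\le r<k}\sigma_re_{rk}$. The function
\[
U=\log|G(l,l')_{11}|-\sum_{k=l}^{l'-1}\log|\zeta_k(\Gamma_k)_{11}|
=\sum_{k=l}^{l'-1}\log\Big|1+\frac{(\Gamma_k)_{12}}{(\Gamma_k)_{11}}\zeta_k^{-2}f_k\Big|
\]
is harmonic in $(\tau,\eta)$ and smooth up to $\eta=0$. By \eqref{eq:sums}, $|U|\le C\eta^{-1}M^{-1/2}$.

Take a smooth function $\varphi\ge0$ supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. The Laplacian of $\eta\varphi(\tau)\varphi(2\eta)$ is $O(\eta)$. Hence Green's formula gives
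\[
\Big|\int U(\tau,0)\varphi(\tau)\,d\tau\Big|\le CM^{-1/2}.
\]
For $\eta=0$ all the matrices have the form \eqref{eq:su}. Thus $|\zeta_k|=1$, $\log|(\Gamma_k)_{11}|=O(\sigma_k^2)$ and $\log|G(l,l')_{11}|\ge0$. The mean of this last function over $J$ is therefore $O(M^{-1/2})$. By Chebyshev's inequality, $G(l,l')$ is within $CM^{-1/8}$ of a diagonal unitary matrix, except on a set of measure $CM^{-1/4}|J|$.

\emph{Step 3: the interval $[l,l']$ in the gap.} It exists only in the wide case, where $L=o(\Lambda)$. Let $\lambda\in J$. We have $\gamma_k\asymp\sqrt{d\,d'}\ge c(L\Delta_k)^{-1/2}$, so \eqref{eq:sums} is available with $\eta=1$.

For $j=0$ and $s_k\ge S$ we take $\sigma_k=(\omega_k+|\ell_k|)/s_k$. These numbers have bounded sum, their supremum is $o(1)$, and $\gamma_k\ge c$ there. Hence \eqref{eq:sums} holds on the whole interval, with $e_{lk}$ replaced by $\exp(-2\sum_{l<r<k}\gamma_r)$.

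The logarithms of the diagonal entries of $\Gamma_k$ are $\mp\int\mathcal A+O(\sigma_k^2)$, the integral being over the $k$th segment of $\mathcal L_n$. By \eqref{eq:berry}, it is bounded by
\[
C\frac{1+n\omega_k}{\sqrt{\Lambda\Delta_k}},
\]
or by $C\sigma_k$ if $s_k\ge S$. These bounds have a bounded sum. The terms containing $\omega_k$ contribute $o(1)$, by \eqref{eq:G1}, and by dominated convergence for $s_k\ge S$.

If the gap is closed, \eqref{eq:anti} allows us to replace the $1$ in the numerator by $o(1)$. The total integral of $\mathcal A$ then tends to $0$. Otherwise $\Lambda\asymp n$, and the indices with $\Delta_k\le\delta n$ or $s_k\ge1/\delta$ contribute $O(\sqrt\delta)+o(1)$. By \eqref{eq:speed}, the total integral then tends to the integral of $\mathcal A$ across the gap at $P=P_\infty$. In both cases we call the limit $-\log C_j$.

Now write
\[
\Gamma_k\diag(\zeta_k,\zeta_k^{-1})=\zeta_k(\Gamma_k)_{11}\begin{pmatrix}1&O(\sigma_k)\\O(\sigma_k)&\varrho_k\end{pmatrix}.
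\]
By the above, a product of consecutive $|\varrho_k|$ is at most $C\exp(-2\sum\gamma_k)$. Expand the product of the matrices on the right as a sum over paths in $\{1,2\}$. Each excursion from $1$ to $2$ and back is bounded by a multiple of a term of the double sum in \eqref{eq:sums}. So the non-constant paths from $1$ to $1$ contribute at most $\exp(CM^{-1/2})-1$. An initial or final stay in state $2$ is controlled by the single sums in \eqref{eq:sums}. The path that never leaves $2$ contributes $o(1)$, since $\sum\gamma_k\ge c\Lambda^2/n\to\infty$. Thus
\begin{equation}\label{eq:hyp}
G(l,l')=\pm C_j\exp\Big(\sum_{k=l}^{l'-1}\gamma_k\Big)\big(\diag(1,0)+O(M^{-1/4})\big).
\end{equation}

\emph{Step 4: transition zones in the wide case.} Let $k^\circ$ be $k^+$ or $k^-$, and let $\xi=(k-k^\circ)/L$. One linear factor of $t_k^2-1$ is $s_k-E^\pm(P_k)$, and the others change by a factor $1+o(1)$ in the zone. By \eqref{eq:speed} and \eqref{eq:G1}, uniformly for $\lambda\in J$,
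\[
L^2(t_k^2-1)=q(\xi)+o(1),
\]
where $q$ is affine, $|q'|\asymp1$ and $|q(0)|\le C$.

Let $\psi_\circ$ and $w_\circ\asymp\Lambda/n$ be the values of $\psi$ and $w$ at $k^\circ$. Interchanging the coordinates if necessary, assume that $x<0$ there. We conjugate by $O_{\psi_\circ}D$, where $D=\diag((2w_\circ L)^{1/2},(2w_\circ L)^{-1/2})$. In the zone,
\[
D^{-1}O_{\psi-\psi_\circ}D=\Id+O(ML^2/n)=\Id+o(1).
\]
After a further conjugation by $\diag(1,-1)$ if $t<0$, the matrix $\pm X_k$ becomes
\[
\Id+\frac1L\bigg(\begin{pmatrix}0&1\\q(\xi)&0\end{pmatrix}+o(1)\bigg).
\]
This is an Euler scheme for $y''=qy$. At the ends of the zone, the columns of the frames become
\[
2^{-1/2}(|q|^{-1/4},\pm|q|^{1/4})^t\quad\text{and}\quad2^{-1/2}(|q|^{-1/4},\pm i|q|^{1/4})^t,
\]
up to $o(1)$ and factors of modulus one.

Rescale so that $q=\pm\xi$. As $\xi\to+\infty$, with $\theta=\frac23\xi^{3/2}$, the Airy functions satisfy
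\begin{gather*}
\sqrt\pi\,\xi^{1/4}\operatorname{Ai}(\xi)\sim\tfrac12e^{-\theta},\qquad\sqrt\pi\,\xi^{1/4}\operatorname{Bi}(\xi)\sim e^{\theta},\\
\sqrt\pi\,\xi^{1/4}\big(\operatorname{Ai}(-\xi)-i\operatorname{Bi}(-\xi)\big)\sim e^{i(\theta-\pi/4)},
\end{gather*}
and these relations may be differentiated \cite[\S9.7]{DL}. Also, the sum of $\gamma_k$ over the zone equals $\int\sqrt{\max\{q,0\}}\,d\xi+o(1)$. Therefore the matrix $G$ of the zone, divided by $\exp\sum\gamma_k$, equals
\[
\begin{pmatrix}\upsilon&\bar\upsilon\\0&0\end{pmatrix}\ \text{on entering the gap},\qquad
\begin{pmatrix}\upsilon'&0\\\bar\upsilon'&0\end{pmatrix}\ \text{on leaving it}.
\]
Here $|\upsilon|=|\upsilon'|=1$, and the error tends to zero as $R\to\infty$ and then $M\to\infty$. Multiplying these matrices with \eqref{eq:hyp} and the matrices of Step 2 proves the theorem in the wide case. For $j=0$ there is no entrance zone, which gives the claim about $G(0,k_0)_{12}$.

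\emph{Step 5: the narrow case.} Now $L\asymp\sqrt n$, and for large $M$ there is a single transition zone. By \eqref{eq:dd}, $LY(P_k,s_k)$ is bounded at $k=k^+$. By \eqref{eq:speed}, \eqref{eq:anti} and \eqref{eq:G1}, up to $o(1)$ its symmetric part is constant in the zone, while its antisymmetric part is affine in $(k-k^+)/L$, with slope of modulus $\asymp1$. Moreover, $t_k=\pm1+o(1/L)$.

Pass to the basis $2^{-1/2}(1,\pm i)^t$, suitably ordered and multiplied by phases. After an affine change of variable, the matrices $\pm X_k$ form an Euler scheme for
\[
y_1'=i\tau y_1+\alpha y_2,\qquad y_2'=\alpha y_1-i\tau y_2,
\]
with $\alpha\ge0$ bounded. The ends of the zone lie on both sides of $\tau=0$, at distance $\asymp M$. There the frames differ from this basis by $O(1/M)$, up to phases. Also
\[
\Phi_j=\int_{-\alpha}^\alpha\sqrt{\alpha^2-\tau^2}\,d\tau+o(1)=\tfrac12\pi\alpha^2+o(1).
\]
The system has a solution in parabolic cylinder functions,
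\[
y_1=D_\beta(z),\qquad y_2=2^{-1/2}e^{-3\pi i/4}\alpha D_{\beta-1}(z),
\]
where $\beta=-i\alpha^2/2$ and $z=\sqrt2e^{-i\pi/4}\tau$. By \cite[\S12.9]{DL}, uniformly for bounded $\alpha$, we have $|y_1|\to e^{-\pi\alpha^2/8}$ and $y_2\to0$ as $\tau\to+\infty$, while $|y_1|\to e^{3\pi\alpha^2/8}$ as $\tau\to-\infty$. So the matrix \eqref{eq:su} of the zone satisfies $|\mathfrak a|e^{-\Phi_j}\to1$ as $R\to\infty$ and then $M\to\infty$. Together with Step 2 this completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}
Cover a half-line by the intervals $I_R$, where $R$ runs over large powers of $1+\vartheta$, and put $h_j=0$ elsewhere. Let $y_k$ be the amplitude of $(p_n)$. For $j\ge1$ write $G(k_{j-1},k_j)$ in the form \eqref{eq:su}, with entries $\mathfrak a_j$ and $\mathfrak b_j$, and define
\[
h_j=\frac{\mathfrak b_j}{\mathfrak a_j}f_{k_{j-1}},\qquad f_k=\frac{\bar y_k}{y_k}.
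\]
Then
\[
y_{k_j}=\mathfrak a_j(1+h_j)y_{k_{j-1}},\qquad|h_j|^2=1-|\mathfrak a_j|^{-2}.
\]
Let $Z$ be the union of a bounded interval and the exceptional sets of Theorem \ref{thm:gap}. The formula for $|h_j|^2$ follows from that theorem, because $C_j=1$ for a closed gap and $\Phi_j\to\infty$ for an open one.

Since $V_0=\lambda a_0^{-1/2}((0,1)^t+o(1))$, outside $Z$ we have $|y_{k_0}|=(C_0+o(1))\lambda a_0^{-1/2}e^{\Phi_0}$. Proposition \ref{prop:tail} and Corollary \ref{cor:dens} give $1/\mu'=(2\pi+o(1))|y_{k_g}|^2$. This proves the formula for $\mu'$, with $C_*=a_0/(2\pi C_0^2\cdots C_g^2)$. Likewise $\|T_{k_g}\|\le Ce^\Phi$ outside $Z$, which with Proposition \ref{prop:tail} gives the last assertion of the theorem.

To prove \eqref{eq:mom}, continue $\mathfrak a_j$, $\mathfrak b_j$ and $f_k$ analytically to the rectangle $\Re\lambda\in I_R$, $0\le\Im\lambda\le R/\sqrt n$. By \eqref{eq:Q} and \eqref{eq:cone}, we have $\mathfrak a_j+\mathfrak b_jf\ne0$ whenever $|f|\le\frac12$. Hence $h_j$ is analytic there and $|h_j|\le4$. On the top side, the $\lfloor n^{3/4}\rfloor$ indices preceding $k_{j-1}$ have $d\asymp1$ and $\gamma_k\ge cn^{-1/2}$. So \eqref{eq:ric} yields
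\[
|f_{k_{j-1}}|\le2e^{-cn^{1/4}}+C(n^{-1/4}+\epsilon^2)=o(1).
\]
By Cauchy's theorem, the integral of $h_j^p$ over any subinterval of $I_R$ is $o(R)$. This proves \eqref{eq:mom}.

Finally, by \eqref{eq:mom}, the positive function $\Re\big(1/(1+(1-\delta)h_j)\big)$ has mean value $1$. It is at least $1/(4\delta)$ where $|1+h_j|\le\delta$, so this set has upper density at most $4\delta$. \qed

\section{Applications}\label{sec:app}

\subsection{Logarithmic asymptotics of the density}
Freud's conjecture, proved in \cite{LMS}, derives the growth of the recurrence coefficients from the decay of the weight. For periodic modulations we can decide when the reverse implication holds pointwise. Under \eqref{eq:kappa}, regular variation and dominated convergence give
\[
\Phi(\lambda)\sim\frac{\nu(\lambda)}N\int_0^\infty\gamma(P_\infty,\tau^{-\kappa})\,d\tau,\qquad(\lambda\to+\infty).
\]

\begin{corollary}
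Under the hypotheses of Theorem \ref{thm:C}, the relation $-\log\mu'(\lambda)\sim2\Phi(\lambda)$ holds as $\lambda\to+\infty$, with no exceptional set, if and only if $\mathfrak A$ has no open gap in $(0,\infty)$.
\end{corollary}
\begin{proof}
Suppose that there is no such gap. Fix $\delta>0$, and let $l$ be the first index with $s_l\le(1+\delta)E_{2N}(P_\infty)$. For $k<l$ the numbers $\gamma_k$ are bounded below, while the numbers $\|\Gamma_k-\Id\|$ have bounded sum and supremum $o(1)$. The expansion leading to \eqref{eq:hyp} therefore gives
\[
\log\|V_l\|=\sum_{k<l}\gamma_k+\log\lambda+O_\delta(1)
\]
for the solution $(p_n)$ and all large $\lambda$. For $k\ge l$ we have $\gamma_k\le C\sqrt\delta+o(1)$. Applying Theorem \ref{thm:up} to $X_{n-1}\cdots X_l$, whose inverse has the same norm, we obtain
\[
|\log\mu'(\lambda)+2\Phi(\lambda)|\le(C\sqrt\delta+o(1))\nu(\lambda).
\]
It remains to let $\delta\to0$.

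Suppose now that $E>0$ is the right end of an open gap. The measures $p_{kN}^2\,d\mu$, dilated by $1/a_{kN}$, converge in moments to the spectral measure of $\mathfrak A$ at a basis vector. Its support is the whole spectrum of $\mathfrak A$, so
\[
\liminf_{k\to\infty}\int_{Ea_{kN}}^\infty p_{kN}^2\,d\mu>0.
\]
For $\lambda\ge Ea_{kN}$, the indices $l$ for which $s_l$ lies in the middle third of the gap exceed $k$. They contribute at least $c\nu(\lambda)$ to $\Phi(\lambda)$. Since $k\le C\nu(\lambda)$, Theorem \ref{thm:up} gives $p_{kN}^2(\lambda)\le\exp(2\Phi(\lambda)-c\nu(\lambda))$ for large $k$. If $-\log\mu'\sim2\Phi$, the integrals would tend to zero, a contradiction.
\end{proof}

\subsection{Multiple weights and additive periodic perturbations}
In these two families from \cite[Section 4.3]{ST1} all gaps of $\mathfrak A$ are closed, but their densities behave differently.

\begin{example}
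Let $a_{kN}=\dots=a_{kN+N-1}=(k+1)^\kappa$ and $b_n=qa_n$, where $0<\kappa\le1$ and $|q|<2$. The matrix is regular or critical, and $|P_k-P_\infty|=O(1/k)$. The gaps of $\mathfrak A(P_k)$ have length $O(1/k)$, so $\Phi_j\to0$ for $j\ge1$. Hence $\mu'(\lambda)\sim C_*\lambda^{-2}e^{-2\Phi(\lambda)}$ outside a set of density zero.
\end{example}

\begin{example}
Let $b_n\equiv0$ and $a_n=(n+1)^\kappa+d_n>0$, where $0<\kappa<1$ and $(d_n)$ is $3$-periodic and not constant. Here $g=1$, and the closed gap is at $s=1$. By first order perturbation theory, the corresponding gap of $\mathfrak A(P_k)$ has length
\[
\asymp\big|d_0+d_1e^{2\pi i/3}+d_2e^{4\pi i/3}\big|\,k^{-\kappa}.
\]
Thus $\Phi_1(\lambda)\asymp\lambda^{1/\kappa-2}$, and Theorem \ref{thm:C} exhibits a transition at $\kappa=1/2$. Outside a set of density zero, the factor $|1+h_1|^{-2}$ tends to $1$ for $\kappa>1/2$. For $\kappa=1/2$ it oscillates between two positive constants without a limit, and for $\kappa<1/2$ it is unbounded.
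\end{example}

\end{document}
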